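\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\bC}{\mathbf C}
\newcommand{\bF}{\mathbf F}
\newcommand{\bS}{\mathbf S}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
\newcommand{\bXi}{\boldsymbol\Xi}
\newcommand{\bOm}{\boldsymbol\Omega}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\E}{\mathbb E}
\newcommand{\rP}{\mathbb P}
\newcommand{\um}{\underline m}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{Spiked eigenvalues of the noncentral Fisher matrix:\\ a short proof of the central limit theorem}
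\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of the theorem of Zhang, Hou, Bai and Hu on the limits and fluctuations of the spiked eigenvalues of a Gaussian noncentral Fisher matrix. The noncentral parameter matrix may have any rank, and the spikes may be multiple and may lie in interior gaps of its spectrum. We let the noise grow as a Brownian motion and follow the inverse of a single Hermitian matrix. One stopping time argument shows that this inverse exists throughout and is nearly a martingale. The first property gives the ranks of the outliers, and the second gives their location and limiting law. No theorem on limiting spectral distributions, exact separation or linear spectral statistics is needed. The proof also covers the noncentral sample covariance matrix, removes the growth restriction $o(\sqrt n)$ on the spikes, and gives the variance in closed form.
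\end{abstract}

\section{Introduction}
Several classical procedures of multivariate analysis, among them the comparison of group means and the detection of a signal in noise of unknown covariance, lead to the eigenvalues of the noncentral Fisher matrix
\begin{equation}\label{model}
\bF_p=\bC_n\bS_N^{-1},\qquad \bC_n=\frac1n(\bXi+\bX)(\bXi+\bX)^*,\qquad \bS_N=\frac1N\bY\bY^*.
\end{equation}
Here $\bXi$ is a deterministic $p\times n$ matrix, and $\bX$, $\bY$ are independent Gaussian matrices of sizes $p\times n$ and $p\times N$. As in the spiked model of \cite{J01}, an isolated eigenvalue of $\bXi\bXi^*/n$ may create outliers, and one asks for their limits and fluctuations.

For the central spiked Fisher matrix these were found in \cite{WY17,JHBL25}. For $\bC_n$, the \textit{limiting spectral distribution} (LSD) was studied in \cite{DS07a,DS07b}, and \cite{LV11,BS12,C14} proved the absence of eigenvalues in its gaps and exact separation. When $\bXi$ has low rank, the fluctuations were obtained in \cite{DJO14} for $\bF_p$ and in \cite{BGN12,LPZZ24} for $\bC_n$. Zhang, Hou, Bai and Hu \cite{ZHBH} established the almost sure limits and the \textit{central limit theorem} (CLT) for both matrices with $\bXi$ of arbitrary rank. Their results concern one spike at a time, so we formulate the model for one spike.

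\medskip
\noindent{\bf Assumption a}: Let $\xi_1\ge\dots\ge\xi_p$ be the eigenvalues of $\bXi\bXi^*/n$. There are a fixed integer $m\ge1$, a fixed $\delta>0$, a number $a\geq0$ and a set of ranks $\cJ=\{j_0+1,\dots,j_0+m\}$ such that
\begin{equation}\label{sep}
\xi_i=a\quad(i\in\cJ),\qquad |\xi_i-a|\ge\delta(1+a)\quad(i\notin\cJ).
\end{equation}
Both $a$ and $j_0$ may depend on $n$.

\begin{remark}
The model of \cite{ZHBH} has a bounded bulk and finitely many spikes, which stay away from the bulk, are separated from each other in ratio, and are either fixed or diverge as $o(\sqrt n)$. Each of them satisfies \eqref{sep}. We need neither a bound on $\bXi$ nor convergence of its spectral distribution.
\end{remark}

The proof in \cite{ZHBH}, the only one we know in this generality, has two stages. The first treats $\bC_n$ by two nested block inversions and computes the limits of three Gaussian terms. It relies on the LSD \cite{DS07a}, the absence of eigenvalues in the gaps \cite{BS12}, the CLT for linear spectral statistics \cite{BNY20} and the CLT for sesquilinear forms \cite{BY08}. The second stage conditions on $\bC_n$ and repeats the analysis for $\bS_N$. The two fluctuations then have to be combined.

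The contribution of this paper is a proof in one stage which uses none of these theorems. The number of eigenvalues of $\bF_p$ above a given level can be read from the inertia of a Hermitian matrix that is affine in $(\bX,\bY)$. After a correction of rank $m$, we join this matrix to an explicit deterministic one by a Brownian motion with constant drift, and we apply It\^o's formula to the inverse $G_t$. The path stays invertible, so its inertia does not change. An $m\times m$ block of $G_t$ is nearly a martingale with deterministic quadratic variation, so it is asymptotically Gaussian. These two facts give the CLT.

Several ingredients come from earlier work. Choosing a drift that makes a resolvent nearly a martingale is the method of characteristics, which goes back to Pastur \cite{P72} and, in free probability, to Biane \cite{B98}. Our It\^o computation follows von Soosten and Warzel \cite{SW19}; see \cite{CEX23} for matrix-valued characteristics and products of two resolvents, and \cite{ABB14} for a dynamical treatment of an isolated eigenvalue. Ranks are identified by varying the noise level in \cite{C14}, where \cite{BS12} keeps the gap open. Traces of powers of a resolvent control the spectrum along an interpolation in \cite{BBH23}, and a Brownian form of that interpolation appears in \cite{WLZ26}. Linearization and reduction to a finite block are standard, see \cite{HPZ16,BGN12}. What we add is that one \emph{real} characteristic is enough: the equations for one and two resolvents close as soon as $\tr G_t^4$ is followed with them.

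Section 2 fixes the notation and Section 3 states the theorems. Section 4 contains a brief discussion. The proofs are in Section 5.

\section{Preliminaries}
\subsection{Basic notions}
The dimensions $p$ and $N$ are functions of $n$, and $n$ is taken large. Constants in $O(\cdot)$ and $\asymp$ do not depend on $n$. We write $\|A\|$ and $\|A\|_2$ for the operator and Hilbert--Schmidt norms, and $\av A=n^{-1}\tr A$ whatever the size of $A$. For Hermitian $A$, let $n_+(A)$ be its number of positive eigenvalues. This number is constant along a continuous path of invertible Hermitian matrices. By Sylvester's law of inertia, for Hermitian $A,D$ with $D$ invertible,
\begin{equation}\label{inertia}
n_+\begin{pmatrix}A&W\\W^*&D\end{pmatrix}=n_+(D)+n_+(A-WD^{-1}W^*).
\end{equation}

Besides linear algebra, the proof of the CLT uses It\^o calculus and the inequalities of Doob and Gronwall. Two more textbook facts serve only to pass from convergence in probability to almost sure convergence.
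\begin{itemize}
\item[(F1)] If a Borel set contains a standard Gaussian vector with probability at least $1/2$, then the distance from the vector to the set exceeds $u>0$ with probability at most $e^{-u^2/2}$ \cite[Chapter 2]{L01}.
\item[(F2)] Under Assumptions b and c below, the smallest eigenvalue of $\bS_N$ tends to $(1-\sqrt{c_2})^2$ in probability (the Bai--Yin theorem, \cite[Chapter 5]{BS10}).
\end{itemize}

\subsection{Symbols and assumptions}
\noindent{\bf Assumption b}: $p/n\to c_1\in(0,1)$ and $p/N\to c_2\in(0,1)$. We put $c=p/n$ and $r=n/N$.

\smallskip
\noindent{\bf Assumption c}: The entries of $\bX$ and $\bY$ are independent standard Gaussian variables. In the real case $\bXi$ is real and $\beta=2$. In the complex case the entries are circular, with $\E|X_{ij}|^2=\E|Y_{ij}|^2=1$, and $\beta=1$.

\smallskip
The eigenvalues of $\bC_n$ and $\bF_p$ are $l_1^{\bC}\ge\dots\ge l_p^{\bC}$ and $l_1\ge\dots\ge l_p$. We denote by $\bOm$ the $m\times m$ GOE matrix in the real case, and the GUE matrix in the complex case, with diagonal entries of variance one. Equivalently, $\tr(Q\bOm)\sim N(0,\tr Q^2)$ for every real symmetric, respectively Hermitian, matrix $Q$.

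\subsection{Location functions for $\bC_n$ and $\bF_p$}
For $z$ near $a$ define
\begin{equation}\label{functions}
\begin{gathered}
g(z)=\frac1n\sum_{i\notin\cJ}\frac1{z-\xi_i},\qquad b(z)=1+g(z),\qquad h(z)=zb(z)+1-c,\\
\psi_{\bC}=bh,\qquad \psi=\frac{bh}{1-rgh}.
\end{gathered}
\end{equation}
A function written without its argument is evaluated at $a$. We set
\[
x=\psi_{\bC}(a),\qquad \lambda=\psi(a),\qquad \rho=1-rgh=\frac x\lambda,\qquad q=-g'(a),\qquad \kappa=ab+h+rh^2 .
\]
For $b>0$, differentiating $\psi_{\bC}=bh$ and $1/\psi=1/\psi_{\bC}-r+r/b$ gives
\begin{equation}\label{deriv}
\psi_{\bC}'=b^2-q(ab+h),\qquad \Delta:=\rho^2\psi'=\psi_{\bC}'-rqh^2=b^2-q\kappa .
\end{equation}

\section{Main results}
\subsection{Limits and fluctuations for $\bC_n$}
\begin{theorem}\label{thmC}
Let Assumptions a--c hold, and let $b(a)\ge\delta$ and $\psi_{\bC}'(a)\ge\delta$. Then $l_j^{\bC}/x\to1$ almost surely for $j\in\cJ$, and
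\[
\left\{\sqrt{\frac n{\beta\theta_1}}\Big(\frac{l_j^{\bC}}{x}-1\Big),\ j\in\cJ\right\},\qquad\text{where}\quad \theta_1=\psi_{\bC}'(a)\,\frac{ab+h}{x^2},
\]
converges weakly to the vector of decreasingly ordered eigenvalues of $\bOm$.
\end{theorem}

\subsection{Limits and fluctuations for $\bF_p$}
\begin{theorem}\label{thmF}
Let Assumptions a--c hold, and let $b(a)\ge\delta$ and $\psi'(a)\ge\delta$. Then $l_j/\lambda\to1$ almost surely for $j\in\cJ$, and
\[
\left\{\sqrt{\frac n{\beta\theta_2}}\Big(\frac{l_j}{\lambda}-1\Big),\ j\in\cJ\right\},\qquad\text{where}\quad \theta_2=\psi'(a)\,\frac{ab+h+rh^2}{x^2},
\]
converges weakly to the vector of decreasingly ordered eigenvalues of $\bOm$.
\end{theorem}

\begin{remark}
These are Theorems 3.1--3.4 of \cite{ZHBH}, with no restriction on the growth of $a$. In that paper $\psi$ is written as $\psi_{\bF}\circ\psi_{\bC}$, the hypothesis is that both $\psi_{\bC}'(a)$ and $\psi_{\bF}'(\psi_{\bC}(a))$ are positive, and $\theta_1,\theta_2$ are expressed through Stieltjes transforms. Section \ref{dictionary} checks that the two formulations agree. If $a\to\infty$ over a bounded bulk, then $b\to1$, $\psi_{\bC}'\to1$ and $\psi'\to1/(1-c_2)$, so our conditions hold automatically.
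\end{remark}

\begin{remark}
The condition $b>0$ is automatic above the bulk. It is not displayed in \cite{ZHBH}, but it is implicit there: the proof uses $1+c_1m_2(x)=1/b$, where $m_2$ is the Stieltjes transform of the LSD of $\bC_n$, and the left side is positive by \cite[Lemma 2.1]{DS07b}. The condition is explicit in \cite{C14}, and it cannot be dropped. Indeed, let $\xi_1=\dots=\xi_{p-1}=1$ and $\xi_p=a<1$. As $a\uparrow1$ we have $b\to-\infty$, both derivatives in the preceding remark become positive, and $\psi_{\bC}(a)$ and $\psi_{\bF}(\psi_{\bC}(a))$ tend to infinity. Yet $\limsup_n l_1^{\bC}$ and $\limsup_n l_1$ are bounded independently of $a$.
\end{remark}

\section{Conclusion and discussion}
The ranks, the location and the fluctuations of the spiked eigenvalues all come from one matrix process. The contributions of $\bX$ and $\bY$ are added inside one matrix martingale, so multiple spikes need no separate argument. The phase transition condition $\psi'>0$ is what prevents a $3\times3$ Riccati equation from blowing up before time one. As in \cite{ZHBH}, the entries are Gaussian. We use this to diagonalize $\bXi$, to embed the noise in a Brownian motion, and in (F1), and we make no claim for other distributions.

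\section{Appendix}
\subsection{Proof of Theorems \ref{thmC} and \ref{thmF}}
We write the proof for $\bF_p$, with $\theta=\psi'\kappa/x^2$. It applies to $\bC_n$ with the following reading: take $r=0$, $N=0$ and $\bS_N=I_p$, so that $\psi=\psi_{\bC}$, $\rho=1$ and $\theta=\theta_1$; delete every third block row, block column and coordinate; and replace the upper left block of $L$ in \eqref{L} by $-I_p$.

We first record the orders of magnitude. By \eqref{sep}, $g=O(1/(1+a))$, so $b\asymp1$ and $h\asymp1+a$. Since $aq-g=n^{-1}\sum_{i\notin\cJ}\xi_i/(\xi_i-a)^2\ge0$ and $\Delta>0$, \eqref{deriv} gives
\[
rqh^2<\psi_{\bC}'\le b^2-2abq\le b^2-2bg=1-g^2\le1 .
\]
By Cauchy--Schwarz $g^2\le cq$. Hence $(rgh)^2\le rc$, which is bounded away from one. Therefore
\begin{equation}\label{orders}
b,\ \rho,\ \Delta,\ \psi'\asymp1,\qquad h,\ x,\ \lambda\asymp1+a,\qquad \theta\asymp r+1/\lambda .
\end{equation}

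\subsubsection{The linearization and its path}
By the invariance of the Gaussian law we may take $\bXi/\sqrt n=(\diag(\sqrt{\xi_i}),0)$. Put
\begin{equation}\label{L}
L=\begin{pmatrix}0&(\bXi+\bX)/\sqrt{n\lambda}&\bY/\sqrt N\\ (\bXi+\bX)^*/\sqrt{n\lambda}&-I_n&0\\ \bY^*/\sqrt N&0&I_N\end{pmatrix},
\end{equation}
and let $P_1,P_2,P_3$ be the projections onto the three blocks of coordinates. For $\varepsilon>-1$, eliminating the last two blocks of $L-\varepsilon P_2$ leaves $\bC_n/(\lambda(1+\varepsilon))-\bS_N$. So by \eqref{inertia},
\begin{equation}\label{count}
n_+(L-\varepsilon P_2)=N+\#\{i:\ l_i>\lambda(1+\varepsilon)\}.
\end{equation}
The entries in block $(i,j)$ of $L$ have variance $s_{ij}/n$, where
\[
s=\begin{pmatrix}0&1/\lambda&r\\1/\lambda&0&0\\r&0&0\end{pmatrix},\qquad\text{and we set}\qquad \cS[A]=\sum_{i,j}s_{ij}\av{P_jA}P_i .
\]
Note that $\|s\|\asymp\theta=O(1)$.

Let $K$ be the matrix $\E L$ with its diagonal blocks replaced by $-(ab/\lambda)I_p$, $-b^{-1}I_n$ and $\rho^{-1}I_N$. It is the direct sum of $-b^{-1}I_{n-p}$, $\rho^{-1}I_N$ and the $p$ blocks
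\[
K_i=\begin{pmatrix}-ab/\lambda&\sqrt{\xi_i/\lambda}\\ \sqrt{\xi_i/\lambda}&-1/b\end{pmatrix},\qquad\text{with}\quad K_i^{-1}=\frac1{\xi_i-a}\begin{pmatrix}\lambda/b&\sqrt{\lambda\xi_i}\\ \sqrt{\lambda\xi_i}&ab\end{pmatrix}\quad(i\notin\cJ).
\]
The block $K_i$ has negative trace and determinant $(a-\xi_i)/\lambda$. Thus $n_+(K)=N+j_0$, and the kernel of $K$ is spanned by the $m$ vectors $(1,b\sqrt{a/\lambda})^T$ in the blocks $i\in\cJ$. Let $U$ have these vectors as columns and put $\Pi=U(U^*U)^{-1}U^*$. Then
\[
U^*P_iU=v_iI_m,\qquad v=(1,\ ab^2/\lambda,\ 0)^T .
\]

Let $M$ be zero on the $m$ singular blocks and the inverse of $K$ elsewhere. By \eqref{sep}, \eqref{orders} and $\xi_i\le a+|\xi_i-a|$, we have $\|M\|=O(1)$. Summing diagonal entries gives
\[
\av{P_1M}=-\lambda g/b,\qquad \av{P_2M}=ab-x,\qquad \av{P_3M}=\rho/r .
\]
Since $\rho=x/\lambda$, $-g/b=1/b-1$ and $-r\lambda g/b=1-1/\rho$, these values show that $K+\cS[M]=\E L$. This identity is the reason for the definitions \eqref{functions}.

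Now realize the entries of $\bX$ and $\bY$ as the values at time one of independent standard real or complex Brownian motions. Let $B_t$ be the matrix $L-\E L$ formed from their values at time $t$, and define
\[
L_t=K+\Pi+t\,\cS[M]+B_t,\qquad G_t=L_t^{-1}\qquad(0\le t\le1).
\]
Then
\begin{equation}\label{ends}
L_1=L+\Pi,\qquad n_+(L_0)=N+j_0+m,\qquad G_0U=U,
\end{equation}
and $G_0-M$ has rank $2m$ and norm $O(1)$.

\subsubsection{The deterministic equation}
Let $\Gamma^0_{ij}=\av{P_iMP_jM}\ge0$ and $T=\Gamma^0s$.

\begin{lemma}\label{det}
The matrix $R(t)=(I-tT)^{-1}$ exists and is $O(1)$ uniformly on $[0,1]$. Both $y(t)=R(t)v$ and the columns of $\bar\Gamma(t)=R(t)\Gamma^0$ solve $\dot f=\bar\Gamma sf$. Moreover,
\begin{equation}\label{var}
y_2(1)=b/\psi',\qquad \int_0^1y(t)^Ts\,y(t)\,dt=\theta\,y_2(1)^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $w=(1,\rho^2,\rho^2)^T$. From the formula for $K_i^{-1}$ and from $1/\lambda+r=(1+rh)/x$,
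\[
\Gamma^0=\begin{pmatrix}\lambda^2q/b^2&\lambda(aq-g)&0\\ \lambda(aq-g)&b^2(a^2q+1-c)&0\\0&0&\rho^2/r\end{pmatrix},\qquad sw=\begin{pmatrix}x(1+rh)/\lambda^2\\1/\lambda\\r\end{pmatrix}.
\]
Hence $(Tw)_1=q\kappa/b-g=1-\Delta/b$ and $(Tw)_3=\rho^2$. The second row of $\Gamma^0$ minus $v_2$ times the first is $(-\lambda g,\ b^2(h-a),\ 0)$, so
\[
(Tw)_2-v_2(Tw)_1=\frac{x(b-g-rgh)-ab^2}{\lambda}=\rho^2-v_2 .
\]
Together these say that
\begin{equation}\label{w}
w-Tw=(\Delta/b)\,v .
\end{equation}
Thus, entrywise, $Tw\le w$ and
\[
w-T^2w=\frac\Delta b(v+Tv)\ge\frac\Delta b\Big(1,\ \frac{b^2(a+1-c)}\lambda,\ \rho^2\Big)^T\ge\eta w
\]
for a constant $\eta\in(0,1)$, by \eqref{orders}. As $T$ has nonnegative entries, $\sum_{k\ge0}T^kw\le2w/\eta$. The entries of $w$ are of order one, so $R(t)=\sum_kt^kT^k$ is bounded.

The differential equation follows from $\dot R=RTR$. Since $R^Ts=sR$ and $\frac d{dt}(tR)=R^2$, the integral in \eqref{var} equals $v^Tsy(1)$. Finally, $y(1)=(b/\Delta)w$ by \eqref{w}, and $v^Tsw=b\kappa/\lambda^2$. Hence $y_2(1)=b/\psi'$ and $v^Tsy(1)=b^2\kappa/(\psi'x^2)=\theta y_2(1)^2$.
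\end{proof}

\subsubsection{Invertibility along the path}
We follow the quantities
\[
\mu_i(t)=\av{P_i(G_t-M)},\qquad \Gamma_{ij}(t)=\av{P_iG_tP_jG_t},\qquad V_i(t)=U^*G_tP_iG_tU,
\]
and put $\zeta(t)=\|\Gamma(t)-\bar\Gamma(t)\|+\sum_i\|V_i(t)-y_i(t)I_m\|$. At time zero, $\tr G_0^4=O(n)$, while $\mu(0)$ and $\zeta(0)$ are $O(1/n)$. Let $\tau$ be the first time in $[0,1]$ at which one of the inequalities
\begin{equation}\label{stop}
\tr G_t^4<n^{4/3},\qquad \|\mu(t)\|<n^{-3/5},\qquad \zeta(t)<1
\end{equation}
fails, and let $\tau=1$ if there is no such time. By the first inequality and continuity, $L_t$ is invertible on $[0,\tau]$.

\begin{lemma}\label{flow}
We have $\rP(\tau=1)\to1$ and $\sup_{t\le\tau}\zeta(t)\to0$ in probability.
\end{lemma}

\begin{proof}
Throughout, $t\le\tau$, and we omit the subscript $t$. By \eqref{stop} and Lemma \ref{det},
\begin{equation}\label{apriori}
\|G\|\le n^{1/3},\qquad \av{G^2}=\sum_{i,j}\Gamma_{ij}=O(1),\qquad \|GU\|_2^2=\sum_i\tr V_i=O(1).
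\end{equation}
In particular, all stochastic integrals below are true martingales. The covariances of the entries of $B$ give the It\^o rule
\begin{equation}\label{rule}
dB\,A\,dB=(\cS[A]+\cT[A])\,dt,\qquad \cT[A]=\frac{\beta-1}n\sum_{i,j}s_{ij}P_iA^TP_j .
\end{equation}
They also show that $\tr(A\,dB)$ has quadratic variation $O(\|A\|_2^2/n)\,dt$. It\^o's formula for the inverse reads
\begin{equation}\label{sde}
dG=-G\,dB\,G+GDG\,dt,\qquad D=\cS[G-M]+\cT[G],
\end{equation}
and
\begin{equation}\label{D}
\|D\|=O\big(\|s\|(\|\mu\|+n^{-2/3})\big)=O(\theta n^{-3/5}).
\end{equation}
We treat the three inequalities of \eqref{stop} in turn.

\smallskip
\emph{(i) The fourth power.} By \eqref{sde}, the drift of $\tr G^4$ is
\[
4\tr(G^5D)\,dt+4\tr(G^4\,dB\,G^2\,dB)+2\tr(G^3\,dB\,G^3\,dB).
\]
We have $\|\cS[A]+\cT[A]\|=O(\tr|A|/n)$, and $(\tr|G|^3)^2\le\tr G^2\,\tr G^4$ by Cauchy--Schwarz. So the drift is
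\[
O\big(\|D\|\|G\|+\av{G^2}\big)\tr G^4\,dt=O(1)\tr G^4\,dt .
\]
Gronwall's inequality, applied to $\E\tr G_{t\wedge\tau}^4$, gives $\E\tr G_\tau^4=O(n)$. Hence $\rP(\tr G_\tau^4\ge n^{4/3})\to0$.

\smallskip
\emph{(ii) One resolvent.} The drift of $\mu_i$ is $\av{P_iGDG}\,dt$, which is $O(\|\mu\|+n^{-2/3})\,dt$ by \eqref{apriori} and \eqref{D}. Its martingale part has quadratic variation $O(n^{-3}\tr G^4)\,dt=O(n^{-5/3})\,dt$. By the inequalities of Doob and Gronwall,
\[
\sup_{t\le\tau}\|\mu(t)\|=O_p(n^{-2/3})=o_p(n^{-3/5}).
\]

\emph{(iii) Two resolvents.} Let $f_i=\tr(W^*GP_iGW')$, where either $W=W'=P_j/\sqrt n$, or $W$ and $W'$ are columns of $U$. Thus $f_i$ is $\Gamma_{ij}$ or an entry of $V_i$. In both cases $\|GW\|_2$ and $\|GW'\|_2$ are $O(1)$ by \eqref{apriori}. The product rule gives
\[
d(GP_iG)=dG\,P_iG+GP_i\,dG+G\,dB\,(GP_iG)\,dB\,G .
\]
The first two terms contribute to $df_i$ a drift $O(\|D\|\|G\|)\,dt=O(n^{-4/15})\,dt$ and a martingale with quadratic variation $O(\|G\|^2/n)\,dt=O(n^{-1/3})\,dt$. Since $\cS[GP_iG]=\sum_k(\Gamma s)_{ik}P_k$, the last term contributes $(\Gamma sf)_i\,dt+O(\|G\|^2/n)\,dt$, by \eqref{rule}. So Doob's inequality gives
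\[
f(t)=f(0)+\int_0^t\Gamma(u)\,s\,f(u)\,du+o_p(1)
\]
uniformly on $[0,\tau]$. Subtracting the corresponding equation of Lemma \ref{det}, we find
\[
\zeta(t)\le O(1)\int_0^t\zeta(u)\,du+o_p(1).
\]
By Gronwall's inequality, $\sup_{t\le\tau}\zeta(t)=o_p(1)$.

\smallskip
With probability tending to one, all three strict inequalities \eqref{stop} therefore hold at time $\tau$. This forces $\tau=1$.
\end{proof}

\subsubsection{The limiting distribution}
Let $\sigma=\sqrt{\beta\theta/n}$ and
\[
\bOm_n=\frac{U^*(G_0-G_\tau)U}{\sigma\,y_2(1)} .
\]
We first show that $\bOm_n$ converges weakly to $\bOm$. Fix a Hermitian $m\times m$ matrix $Q$, real in the real case, and put $A=GUQU^*G$. By \eqref{apriori}, \eqref{sde} and \eqref{D},
\[
\tr(Q\bOm_n)=Z+O(n^{-1/10}),\qquad Z=\frac1{\sigma y_2(1)}\int_0^\tau\tr(A\,dB).
\]
Here $\tr(A\,dB)$ is real, with quadratic variation $(\beta/n)\sum_{i,j}s_{ij}\tr(P_iAP_jA)\,dt$. Hence the quadratic variation of $Z$ is
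\[
[Z]=\frac1{\theta y_2(1)^2}\int_0^\tau\sum_{i,j}s_{ij}\tr(QV_iQV_j)\,dt .
\]
As $\|s\|\asymp\theta$, it is bounded by a constant, and it tends to $\tr Q^2$ in probability by Lemma \ref{flow} and \eqref{var}. The exponential martingale identity $\E\exp(\mathrm iZ+[Z]/2)=1$ now gives $\E e^{\mathrm iZ}\to\exp(-\tr Q^2/2)$, as required.

It remains to count eigenvalues. Work on the event $\{\tau=1\}$, fix $z_0>1$, and let $\varepsilon=\sigma z$ with $|z|\le z_0$. Since $|\varepsilon|\|G_1\|=O(n^{-1/6})$, the matrix $L_1-\varepsilon P_2$ is joined to $L_1$, and hence to $L_0$, by a path of invertible Hermitian matrices. By \eqref{ends} it has $N+j_0+m$ positive eigenvalues. Apply \eqref{inertia} to
\[
\begin{pmatrix}L_1-\varepsilon P_2&U\\U^*&U^*U\end{pmatrix},
\]
once with each diagonal block as the pivot. Since $L_1-\Pi=L$, this gives
\begin{equation}\label{twoways}
m+n_+(L-\varepsilon P_2)=N+j_0+m+n_+\big(U^*U-U^*(L_1-\varepsilon P_2)^{-1}U\big).
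\end{equation}
By the Neumann series and \eqref{apriori},
\[
U^*(L_1-\varepsilon P_2)^{-1}U=U^*G_1U+\varepsilon V_2(1)+O(\varepsilon^2n^{1/3}).
\]
Also $U^*U=U^*G_0U$, and $V_2(1)=y_2(1)I_m+o_p(1)$ by Lemma \ref{flow}. Divide the last matrix in \eqref{twoways} by $\sigma y_2(1)>0$ and use \eqref{count}. We obtain
\[
\#\{i:\ l_i>\lambda(1+\sigma z)\}=j_0+n_+\big(\bOm_n-zI_m+\mathcal E(z)\big),\qquad \eta_n:=\sup_{|z|\le z_0}\|\mathcal E(z)\|=o_p(1).
\]

Let $\omega_1\ge\dots\ge\omega_m$ be the eigenvalues of $\bOm_n$. By Weyl's inequality, this count is at least $j_0+k$ when $z<\omega_k-\eta_n$, and less than $j_0+k$ when $z>\omega_k+\eta_n$. So, if $\|\bOm_n\|\le z_0-1$ and $\eta_n<1$,
\[
\Big|\frac1\sigma\Big(\frac{l_{j_0+k}}\lambda-1\Big)-\omega_k\Big|\le\eta_n,\qquad k=1,\dots,m .
\]
Since $\bOm_n$ converges weakly to $\bOm$ and $z_0$ is arbitrary, the CLT follows.

\subsubsection{The almost sure limit}
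Fix $k\le m$ and a small $\eta>0$, and let $j=j_0+k$. Consider the set of pairs $(\bX,\bY)$ for which $|\sqrt{l_j/\lambda}-1|\le\eta$ and $\bS_N\ge\frac12(1-\sqrt{c_2})^2I_p$. Its probability tends to one by the CLT and (F2). By (F1) and the Borel--Cantelli lemma, almost surely $(\bX,\bY)$ lies within Hilbert--Schmidt distance $\eta\sqrt n$ of this set for all large $n$. Now
\[
\sqrt{l_j}=\max_{\dim\mathcal V=j}\ \min_{u\in\mathcal V,\ \|u\|=1}\frac{(u^*\bC_nu)^{1/2}}{(u^*\bS_Nu)^{1/2}} .
\]
Moving that distance from a point of the set changes each numerator and denominator by $O(\eta)$, and the denominators are bounded below. So $\sqrt{l_j}$ changes by $O(\eta(1+\sqrt\lambda))=O(\eta\sqrt\lambda)$. Letting $\eta\downarrow0$ along a sequence proves that $l_j/\lambda\to1$ almost surely. This completes the proof of Theorems \ref{thmC} and \ref{thmF}. \qed

\subsection{Agreement with the formulas of Zhang, Hou, Bai and Hu}\label{dictionary}
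This subsection translates notation and is not used above. Let $H$ be a compactly supported probability measure on $[0,\infty)$. Let $m_2$ and $m_3$ be the Stieltjes transforms $\int(t-z)^{-1}dF(t)$ of the LSDs of $\bC_n$ and $\bF_p$ with parameters $(H,c_1,c_2)$. In \cite{ZHBH},
\[
\psi_{\bF}(z)=\frac z{1+c_2zm_2(z)},\qquad \um_2(z)=-\frac{1-c_1}z+c_1m_2(z),
\]
and $\psi_{\bC}$ is as in \eqref{functions} with $g(z)=c_1\int(z-t)^{-1}dH(t)$ and $c=c_1$. Accordingly we take $r=c_2/c_1$ here.

For the centering, \cite{ZHBH} uses the finite-sample ratios and the empirical distribution of the non-spiked $\xi_i$. Compared with \eqref{functions}, this changes $c$, $r$ and $(1+a)g$ by $O(1/n)$. It therefore changes $x$ and $\lambda$ by factors $1+O(\theta_1/n)$ and $1+O(\theta_2/n)$, which are negligible in the CLT. For the variances, \cite{ZHBH} uses the limiting parameters. This changes $c$, $r$, $(1+a)g$ and $(1+a)^2q$ by $o(1)$, and so $\theta_1,\theta_2$ by factors $1+o(1)$. It is thus enough to compare the formulas for the same $(H,c_1,c_2)$.

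We use two known properties of these deterministic laws. If $a\notin\operatorname{supp}H$, $b>0$ and $\psi_{\bC}'>0$, then $x$ is outside the support of the first LSD and $1+c_1m_2(x)=1/b$; see \cite[Theorem 3.3]{DS07b} and \cite[Section 2.1]{C14}. It follows that $1+c_2xm_2(x)=\rho$, that is, $\psi=\psi_{\bF}\circ\psi_{\bC}$. By \eqref{deriv}, when $b>0$ the condition $\psi'>0$ is therefore equivalent to $\psi_{\bC}'>0$ and $\psi_{\bF}'(x)>0$. In that case $\lambda$ is outside the support of the second LSD and $\lambda(1+c_2\lambda m_3(\lambda))=x$. This is \cite[Theorem 4.2]{SC95} applied to the LSD of $\bS_N\bC_n^{-1}$.

The first scale parameter of \cite{ZHBH} is $\mathcal N/\mathcal D^2$, where, with all transforms evaluated at $x$,
\[
\mathcal D=x\um_2'+\frac{a(1+c_1m_2+c_1xm_2')}{x(1+c_1m_2)^2},\qquad
\mathcal N=\um_2'+\frac{a^2c_1m_2'}{x^2(1+c_1m_2)^4}+\frac{2a(1+\um_2+x\um_2')}{x^2(1+c_1m_2)^2}.
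\]
Differentiating $1+c_1m_2=1/b$ and its consequence $x(1+\um_2)=ab$ in $a$ gives
\[
c_1m_2'\psi_{\bC}'=q/b^2,\qquad (1+\um_2+x\um_2')\psi_{\bC}'=b-aq .
\]
Hence $\mathcal D=b/\psi_{\bC}'$ and, by \eqref{deriv},
\[
x^2\psi_{\bC}'\,\mathcal N=(x+2ab^2)(b-aq)-ab\psi_{\bC}'+a^2b^2q=b^2(ab+h).
\]
So $\mathcal N/\mathcal D^2=\theta_1$.

The second scale parameter of \cite{ZHBH} is
\[
\frac{c_2}{c_1\vartheta}+\left[\frac{1-c_2x^2m_2'(x)}{1+c_2\lambda m_3(\lambda)}\right]^2\theta_1,\qquad \vartheta=1+2c_2\lambda m_3(\lambda)+c_2\lambda^2m_3'(\lambda).
\]
Here $\vartheta=dx/d\lambda=1/\psi_{\bF}'(x)$, and the fraction in brackets equals $\rho\,\psi_{\bF}'(x)$. By \eqref{deriv} the parameter is
\[
\frac{\psi_{\bF}'(x)}{x^2}\big[rx^2+\Delta(ab+h)\big]=\frac{\psi_{\bF}'(x)\,\psi_{\bC}'\,\kappa}{x^2}=\theta_2 .
\]

\end{document}
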